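\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Atoms of the maximum likelihood estimator for mixtures of exponentials and Pfaffians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the nonparametric maximum likelihood estimator of a mixture of exponential distributions has of the order of $\log n$ atoms whenever the true mixing distribution has compact support in $(0,\infty)$. This answers a question of Polyanskiy and Wu. On a logarithmic scale the atoms converge to a Pfaffian point process, and for a finite mixture their number is asymptotic to $\frac{\pi+2}{4\pi^2}\log n$.
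\end{abstract}

\section{Introduction}

The nonparametric maximum likelihood estimator (NPMLE) of a mixing distribution, introduced by Kiefer and Wolfowitz \cite{KW}, maximizes the likelihood of a sample of size $n$ over all probability measures on the parameter space. No penalty is imposed, and yet the maximizer is discrete. Jewell \cite{Jew} proved that for mixtures of exponential distributions it is unique and has at most $n$ atoms, and Lindsay \cite{Lin} obtained this bound for general mixtures. Far fewer atoms are seen in practice. For mixtures of uniform distributions the estimator is explicit, and Groeneboom and Lopuha\"a \cite{GL} showed that a uniform sample produces about $\log n$ atoms. For smooth kernels, Polyanskiy and Wu \cite{PW} bounded the number of atoms by counting zeros of an analytic function. They obtained $O(\log n)$ for Gaussian mixtures with a sub-Gaussian mixing distribution and for a class of light-tailed exponential families. The Gaussian case has been pursued in \cite{PS,HSW,Jia}. For Jewell's model the method of \cite{PW} gives only $O(n\log n)$, and the following question was left open \cite[Section 5.2]{PW}: if the true mixing distribution is supported in $[1,2]$, is the number of atoms $O(\log n)$ with probability $1-o(1)$? We know of no later progress on it.

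In this paper we consider the densities
\begin{equation}\label{eq:model}
f_\nu(x)=\int_0^\infty \theta e^{-\theta x}\,\nu(d\theta)\qquad(x\ge0)
\end{equation}
and answer the question affirmatively. We also prove a lower bound of the same order, find the exact constant for finite mixtures, and compute all limiting correlation functions of the atoms.

The main tool comes from the work of Matsumoto and Shirai \cite{MS} on the power series with i.i.d.\ real Gaussian coefficients. They observed that conditioning this series to vanish at a point multiplies it by a Blaschke factor, and deduced that the moments of its signs are Pfaffians. The stationary form of the series has since been used to compute persistence exponents \cite{PoS,FTZ}. It enters our problem because, near $x=0$, the NPMLE fits white noise by a positive combination of exponentials, and the Laplace transform of white noise is that same process. On a finite set of rates, the probability of a given support is a product of two orthant probabilities, as in Kud\^o's theory of one-sided tests \cite{Kud}. The conditioning identity turns both into sign probabilities of the series, and the support becomes a Pfaffian point process. Blaschke factors are used a second time to remove the true mixing distribution from the problem, and this gives the upper bound. Approximation of a mixture likelihood by a Gaussian problem on a cone is classical for bounded parameters \cite{AGM}; here it is needed on about $\log n$ scales at once.

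Section 2 states the results. Section 3 collects the facts taken from \cite{MS}, a Pfaffian identity and an inequality for zeros. Section 4 solves the Gaussian problem on a finite set, and Section 5 passes to the whole line. Section 6 contains estimates for the NPMLE, and Section 7 proves the main theorems.

\section{Results}

\subsection{Notation}

Let $x_1,\dots,x_n$ be i.i.d.\ with density $f_0=f_{\nu_0}$, where $\supp\nu_0\subset[a,b]$ and $0<a<b<\infty$. Let $\hat\nu$ maximize $\prod_i f_\nu(x_i)$ over all probability measures on $(0,\infty)$, and put $\hat f=f_{\hat\nu}$. We denote by $N_n(E)$ the number of atoms of $\hat\nu$ in $E$, and by $N_n$ their total number. ``W.h.p.'' means with probability tending to $1$. We set
\[
c(t)=\sech\frac t2,\qquad \tau(t)=\tanh\frac t2,\qquad p(t)=\frac{c(t)}{2\pi},
\]
\[
q(t)=(p*p)(t)=\frac{t}{2\pi^2\sinh(t/2)},\qquad w(t)=2\int_0^t(p(u)-q(u))\,du,
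\]
\[
\kappa=\frac{p(0)+q(0)}2=\frac{\pi+2}{4\pi^2}=0.1302\ldots
\]

\subsection{The number of atoms}

\begin{theorem}\label{thm:number}
\begin{enumerate}
\item There is $C=C(a,b)$ such that $N_n\le C\log n$ w.h.p.
\item If $\omega_n\to\infty$ and $\log\omega_n=o(\log n)$, then $N_n([\omega_n,\infty))/\log n\to\kappa$ in probability. In particular, $N_n\ge(\kappa-\eps)\log n$ w.h.p.\ for every $\eps>0$.
\item If $\nu_0$ has finite support, then $N_n/\log n\to\kappa$ in probability.
\end{enumerate}
\end{theorem}

The first assertion settles the question of \cite{PW}. When $\nu_0$ has infinite support we determine the order of $N_n$, but not the limit of $N_n/\log n$.

\begin{remark}
The atoms are maxima of a positive combination of the functions $\theta\mapsto\theta e^{-\theta x_i}$, and the $\log x_i$ lie in an interval of length $O(\log n)$. These two facts alone do not give the theorem. Put $k(t)=\exp(t-e^t)$ and $\delta=30/T$ with $T$ large. By Poisson summation, $\delta\sum_{j\in\Z}k(t+j\delta)$ oscillates with period $\delta$ and amplitude asymptotic to $2|\Gamma(1+2\pi\ii/\delta)|\ge e^{-T/3}$. Dropping the terms with $|j\delta|>T$ changes it by $O(e^{-T/2})$ on $|t|\le T/2$. So an interval of length $2T$ allows of the order of $T^2$ local maxima. A similar construction for Gaussians is in \cite{KK}.
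\end{remark}

\subsection{Correlations of the atoms}

Define a $2\times2$ matrix kernel by
\[
\mathbb K(s,t)=\begin{pmatrix}\frac18(3p'+q')&\frac12(p+q)\\[2pt]-\frac12(p+q)&w\end{pmatrix}(t-s).
\]

\begin{theorem}\label{thm:local}
Let $0<\gamma<1$. The point process $\{\log(\theta/n^\gamma):\theta\in\supp\hat\nu\}$ converges in law, for the vague topology, to a stationary simple point process $\Xi$ on $\R$ whose correlation functions are
\[
\rho_k(t_1,\dots,t_k)=\pf(\mathbb K(t_i,t_j))_{i,j=1}^k.
\]
\end{theorem}

The limit depends neither on $\gamma$ nor on $\nu_0$. For instance, $\rho_1=\kappa$ and
\[
\rho_2(0,t)=\kappa^2-\tfrac14(p(t)+q(t))^2-\tfrac18(3p'(t)+q'(t))w(t).
\]
This is $O(t^2)$ as $t\to0$, so the atoms repel each other.

\subsection{A Pfaffian formula for nonnegative least squares}

Let $X$ be the centered stationary Gaussian process with covariance $c(s-t)$. For a finite set $T\subset\R$, there is a unique measure $\mu\ge0$ on $T$ such that
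\begin{equation}\label{eq:kkt}
r:=X-c*\mu\le0\ \text{ on }T,\qquad r=0\ \text{ on }\supp\mu.
\end{equation}
Indeed, these are the optimality conditions for minimizing the strictly convex function $\frac12\int(c*\mu)\,d\mu-\int X\,d\mu$.

Let $m\ge4$ be even, $T=\{t_1<\dots<t_{m-1}\}$ and $t_m=\infty$, with $c(\pm\infty)=0$. Define skew-symmetric $m\times m$ matrices $M$ and $Q$ by
\[
M_{ij}=\frac2\pi\arccos c(t_j-t_i)\quad(i<j),\qquad Q_{i,i+1}=Q_{1,m}=-\frac14,
\]
the other entries of $Q$ above the diagonal being zero.

\begin{theorem}\label{thm:finite}
Let $I=\{i:t_i\in\supp\mu\}$. For every $Y\subset\{1,\dots,m-1\}$,
\[
P(Y\subset I)=\pf(\mathbb L_{ij})_{i,j\in Y},\qquad
\mathbb L_{ij}=\begin{pmatrix}Q_{ij}&(QM)_{ij}\\-(MQ)_{ij}&(M-MQM)_{ij}\end{pmatrix}.
\]
\end{theorem}

For instance, $P(i\in I)=\frac14(M_{i-1,i}+M_{i,i+1})$ for $1<i<m$.

\section{Signs, Pfaffians and zeros}

\subsection{The Gaussian power series}

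Let $W$ be a standard Brownian motion and $e_t(x)=\sqrt2\,e^{t/2}\exp(-e^tx)$. Since $\int_0^\infty e_se_t\,dx=c(s-t)$, we may take $X(t)=\int_0^\infty e_t\,dW$. This function is holomorphic in $|\Im t|<\pi/2$. Under the substitution $s=\tau(t)$ it has the law of $\sqrt{1-s^2}\sum_k\xi_ks^k$ with $\xi_k$ i.i.d.\ standard normal. Lemma 4.2 and Theorem 2.6 of \cite{MS} then read as follows.

\begin{proposition}[Matsumoto and Shirai]\label{prop:MS}
Let $t_1<\dots<t_k$.
\begin{enumerate}
\item The process $X-E[X\mid X(t_1),\dots,X(t_k)]$ has the law of $\prod_i\tau(\cdot-t_i)\,X$.
\item If $k$ is even, then $E\prod_i\sgn X(t_i)=\pf\big(\frac2\pi\arcsin c(t_j-t_i)\big)_{i<j}$.
\end{enumerate}
\end{proposition}

\subsection{A summation formula}

For skew-symmetric matrices $P,P'$ of even order, with principal submatrices $P_U,P'_U$, we have \cite[Lemma 4.2]{Ste}
\begin{equation}\label{eq:sum}
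\pf(P+P')=\sum_{|U|\text{ even}}(-1)^{\sum_{i\in U}i-|U|/2}\pf P_U\,\pf P'_{U^c}.
\end{equation}

\subsection{Zeros of bounded functions}

\begin{lemma}\label{lem:zeros}
Let $\Psi$ be holomorphic with $|\Psi|\le\Lambda$ in $\Re\theta>\sigma\ge0$. Let $s>0$, $s\ge4\sigma$, and suppose that $|\Psi(\theta_*)|\ge\lambda>0$ at a point with $\Re\theta_*\ge s/2$ and $|\theta_*|\le3s$. Then the real zeros $\theta_i>\sigma$ of $\Psi$ satisfy, with an absolute constant $C$,
\[
\sum_i\min\Big(\frac{\theta_i-\sigma}s,\frac s{\theta_i}\Big)\le C\log\frac\Lambda\lambda.
\]
\end{lemma}

\begin{proof}
Put $z_*=\theta_*-\sigma$ and $z_i=\theta_i-\sigma$. Dividing by Blaschke factors gives $\sum_i\log|(z_*+z_i)/(z_*-z_i)|\le\log(\Lambda/\lambda)$. The $i$th term equals $\frac12\log(1+4z_i\Re z_*/|z_*-z_i|^2)$, which is at least $\frac12\log(1+sz_i/(3s+z_i)^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

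Adjoin $t_m=\infty$ to $T$, with $X(t_m)$ an independent standard normal variable and $\tau(\pm\infty)=\pm1$. Proposition \ref{prop:MS} remains valid. The support $\tilde I$ of the enlarged problem is $I$ or $I\cup\{m\}$ according to the sign of $X(t_m)$. Hence, if $z_m=1$,
\begin{equation}\label{eq:parity}
E\prod_{i\in I}z_i=2\sum_{|U|\text{ even}}P(\tilde I=U)\prod_{i\in U}z_i.
\end{equation}

Let $J_{ij}=\sgn(j-i)$, $\mathsf A=J-M$ and $S=\operatorname{diag}((-1)^i)$. For $i<j$ we have $\mathsf A_{ij}=\frac2\pi\arcsin c(t_j-t_i)$, and every principal Pfaffian of $J$ of even order is $1$. For a set $V$ of even size, let $\operatorname{rk}_V(i)$ be the rank of $i$ in $V$, and let $\eps_i=\pm1$. Expanding the product of indicators and using Proposition \ref{prop:MS}(2) and \eqref{eq:sum}, we get
\begin{equation}\label{eq:orthant}
P\big(\sgn X(t_i)=\eps_i(-1)^{\operatorname{rk}_V(i)},\ i\in V\big)=2^{-|V|}\pf(J_{ij}-\eps_i\eps_j\mathsf A_{ij})_{i,j\in V}.
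\end{equation}

Fix $U$ of even size. Let $X_U=(X(t_i))_{i\in U}$ and let $\Sigma$ be its covariance matrix. Up to a null set, $\tilde I=U$ if and only if two independent events occur: the weights $\Sigma^{-1}X_U$ are positive, and $X-E[X\mid X_U]$ is negative at $t_j$ for all $j\notin U$.

The weights have covariance $\Sigma^{-1}$. A principal $2\times2$ block of $\Sigma^{-1}$ is the inverse of the covariance of the two variables given the others. Proposition \ref{prop:MS}(1) and $1-c^2=\tau^2$ therefore give
\[
(\Sigma^{-1})_{ij}=\frac{\Sigma_{ij}}{\tau_i\tau_j},\qquad \tau_i=\prod_{k\in U\setminus\{i\}}\tau(t_i-t_k).
\]
So the weights have the law of $(X(t_i)/\tau_i)_{i\in U}$, and $\sgn\tau_i=(-1)^{\operatorname{rk}_U(i)}$. By \eqref{eq:orthant}, the first event has probability $2^{-|U|}\pf M_U$.

For $j\notin U$, the sign of $\prod_{k\in U}\tau(t_j-t_k)$ is $(-1)^{j-\operatorname{rk}_{U^c}(j)}$. By Proposition \ref{prop:MS}(1) and \eqref{eq:orthant}, the second event has probability
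\[
2^{-|U^c|}\pf(J-S\mathsf AS)_{U^c}=2^{-|U^c|}(-1)^{\sum_{j\in U^c}j-|U^c|/2}\pf(\mathsf A-SJS)_{U^c}.
\]
With $Z=\operatorname{diag}(z_i)$, equations \eqref{eq:parity} and \eqref{eq:sum} now yield
\[
E\prod_{i\in I}z_i=2^{1-m}\pf(J-SJS+ZMZ-M).
\]
The $(i,j)$ entry of $J-SJS$ is $2\sgn(j-i)$ if $j-i$ is odd and $0$ otherwise. Direct multiplication shows that its inverse is $Q$. Taking $Z=1$ shows that its Pfaffian is $2^{m-1}$.

The rest is standard algebra (compare \cite{Rai}). Write $Z=1+\mathsf U$ with $\mathsf U=\operatorname{diag}(u_i)$, and assume for the moment that all $u_i\ne0$. Then $ZMZ-M=\Pi\Omega\Pi^{\mathrm t}$, where
\[
\Pi=(1\ \ M),\qquad\Omega=\begin{pmatrix}\mathsf UM\mathsf U&-\mathsf U\\\mathsf U&0\end{pmatrix},\qquad
\Omega^{-1}=\begin{pmatrix}0&\mathsf U^{-1}\\-\mathsf U^{-1}&M\end{pmatrix}.
\]
Consequently
\[
\Big(\frac{\pf(Q^{-1}+\Pi\Omega\Pi^{\mathrm t})}{\pf Q^{-1}}\Big)^2
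=\det\Omega\,\det(\Omega^{-1}+\Pi^{\mathrm t}Q\Pi)
=\Big(\sum_Y\pf(\mathbb L_{ij})_{i,j\in Y}\prod_{i\in Y}u_i\Big)^2.
\]
The expressions being squared are polynomials in $u$ with constant term $1$, so they are equal. Set $u_m=0$ and compare with $E\prod_{i\in I}(1+u_i)=\sum_YP(Y\subset I)\prod_{i\in Y}u_i$. \qed

\section{The limiting point process}

\subsection{The problem on the whole line}

We call a function $X$ \emph{admissible} if it is holomorphic in $|\Im t|<1$, and real and $O((1+|t|)^{1/4})$ on $\R$. A \emph{solution} is a measure $\mu\ge0$ satisfying \eqref{eq:kkt} with $T=\R$. If $s\in\supp\mu\cap[t,t+1]$, then $c(1)\mu([t,t+1])\le(c*\mu)(s)=X(s)$. Thus, both for $T=\R$ and for finite $T$,
\begin{equation}\label{eq:mass}
\mu([t,t+1])\le2\sup_{[t,t+1]}|X|.
\end{equation}
Let $\HH$ be the reproducing kernel Hilbert space of $c(s-t)$. It consists of the functions $t\mapsto\int he_t\,dx$ with $h\in L^2(0,\infty)$. These are admissible, and weak convergence in $\HH$ implies locally uniform convergence in the strip. We write $\mu^\delta$ for the solution on the grid $\delta\Z\cap[-1/\delta,1/\delta]$.

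\begin{lemma}\label{lem:unique}
Let $X$ be admissible.
\begin{enumerate}
\item There is exactly one solution $\mu_X$. Put $r_X=X-c*\mu_X$.
\item Let $\mu_k\ge0$ satisfy $\sup_k\mu_k([j,j+1])=O((1+|j|)^{1/4})$ for $j\in\Z$. Let $r_k$ be holomorphic in the strip, with $r_k-X+c*\mu_k\to0$ locally uniformly. Suppose that $r_k=0$ on $\supp\mu_k$, and that every real number is the limit of a sequence $s_k$ with $r_k(s_k)\le0$. Then $\mu_k\to\mu_X$ vaguely and $r_k\to r_X$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) the sequence $\mu_k$ is vaguely precompact, and every limit point is a solution. This applies to $\mu^\delta$ as $\delta\to0$, so a solution exists. It remains to prove uniqueness.

Let $\mu,\mu'$ be solutions with residuals $r,r'$, and put $\lambda=\mu-\mu'$. Then $(c*\lambda)\,d\lambda=r'\,d\mu+r\,d\mu'\le0$. Let $\chi(t)=\min(1,(2-|t|/T)_+)$ for large $T$. The IMS localization identity \cite{CFKS} and \eqref{eq:mass} give
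\begin{align*}
\|c*(\chi\lambda)\|_\HH^2&=\int\chi^2(c*\lambda)\,d\lambda-\frac12\iint(\chi(s)-\chi(t))^2c(s-t)\,\lambda(ds)\lambda(dt)\\
&\le T^{-2}\iint_{|s|\le2T}(s-t)^2c(s-t)\,|\lambda|(ds)|\lambda|(dt)=O(T^{-1/2}).
\end{align*}
Letting $T\to\infty$ we find $c*\lambda=0$. The Fourier transform of $c$ has no real zeros and $\lambda$ is tempered, so $\lambda=0$.
\end{proof}

For $\psi\in\HH$ put $\Delta(\psi)=c*(\mu_{X+\psi}-\mu_X)$. Then $\Delta(\psi)\in\HH$, and
\begin{equation}\label{eq:lip}
\|\Delta(\psi)-\Delta(\psi')\|_\HH\le\|\psi-\psi'\|_\HH,\qquad
\langle\varphi,\Delta(\psi)\rangle_\HH=\int\varphi\,d(\mu_{X+\psi}-\mu_X)
\end{equation}
for all $\varphi\in\HH$ with $|\varphi|\le c$ on $\R$. Indeed, on a finite grid the second relation is the reproducing property. For the first, let $\lambda$ be the difference of the two grid solutions. Then \eqref{eq:kkt} gives $\|c*\lambda\|_\HH^2\le\int(\psi-\psi')\,d\lambda=\langle\psi-\psi',c*\lambda\rangle_\HH$. Both relations pass to the limit $\delta\to0$ by Lemma \ref{lem:unique}.

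\subsection{Counting zeros of the residual}

Now $X$ is again the Gaussian process. For a function $G$ with $G(0)=0$, put
\[
G_{[t]}(y)=e^{t/2}G(e^{-t}y),\qquad Z_m(G)=\frac{\int_0^\infty y^me^{-y}\,dG(y)}{\|y^me^{-y}\|_2}.
\]
Such integrals are defined by integration by parts. We have $\int e_{t+u}\,dG=\int e_u\,dG_{[t]}$, and $W_{[t]}$ is a Brownian motion. Define the stationary processes
\[
Y(t)=1+\int_0^\infty e^{-y/4}|W_{[t]}(y)|\,dy,\qquad Y^*(t)=\sum_{j\in\Z}e^{-|j|/2}Y(t+j),
\]
\[
m(t)=\min\{m:Z_m(W_{[t]})\le-2\}.
\]
The variables $Y(t)$ and $Y^*(t)$ have all moments, and $\sup_{[t,t+1]}|X|\le CY(t)$. So $X$ is almost surely admissible, and \eqref{eq:mass} gives $c*\mu\le CY^*$ for $\mu=\mu_X$ and $\mu=\mu^\delta$.

For $m<m'$, the correlation of $Z_m(W)$ and $Z_{m'}(W)$ is
\[
\frac{(m+m')!}{\sqrt{(2m)!(2m')!}}\le\exp\Big(-\frac{(m'-m)^2}{4m'}\Big).
\]
Hence the covariance matrix of $(Z_{i^2}(W))_{i\le k}$ has bounded norm. Gaussian concentration, applied to $\sum_{i\le k}(-2-Z_{i^2}(W))_+$, gives
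\begin{equation}\label{eq:mtail}
P(m(t)>k^2)\le e^{-k/C}.
\end{equation}
Thus $U(t):=m(t)+Y^*(t)$ has all moments. For a measure $\mu\ge0$ put $H_\mu(x)=\int_0^x\int e_t(y)\,\mu(dt)\,dy$.

\begin{lemma}\label{lem:count}
Let $G=W-H_\mu+\mathcal E$. Suppose that $(c*\mu)(t)\le C_0Y^*(t)$, that $\int_0^\infty e^{-y/4}|\mathcal E_{[t]}|\,dy\le1$, and that $|Z_{m(t)}(\mathcal E_{[t]})|\le1$. Then $u\mapsto\int e_u\,dG$ has at most $CU(t)$ zeros in $[t,t+1]$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
By scaling take $t=0$, and write $m=m(0)$. Since $H_\mu(y)\le\sqrt2(1+y)(c*\mu)(0)$, the function $\Psi(\theta)=\int e^{-\theta y}G(y)\,dy$ is bounded by $CY^*(0)$ in $\Re\theta>1/4$. Since $H_\mu$ is nondecreasing, $Z_m(G)\le-1$. Therefore $R(\theta)=\theta\Psi(\theta)=\int e^{-\theta y}dG$ satisfies
\[
|R^{(m)}(1)|\ge\|y^me^{-y}\|_2\ge m!/\sqrt{4m+2}.
\]
By Cauchy's inequality, $|\Psi|\ge4^{-m}/C$ somewhere on $|\theta-1|=1/2$. Apply Lemma \ref{lem:zeros} with $s=1$ and $\sigma=1/4$.
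\end{proof}

In particular, $\mu_X$ and $\mu^\delta$ have at most $CU(t)$ atoms in $[t,t+1]$ and no continuous part. We define $\Xi$ as the counting measure of $\supp\mu_X$. It is a measurable, translation-equivariant function of the mixing process $X$. So it is stationary and ergodic under integer shifts, and it has no fixed atoms.

\subsection{Nondegeneracy}

For the Gaussian NPMLE with a fixed sample size, analogues of the next two lemmas were proved in \cite{PS} by a different method.

\begin{lemma}\label{lem:nondeg}
Almost surely, every real zero $t_0$ of $r_X$ is an atom of $\mu_X$ and satisfies $r_X''(t_0)<0$.
\end{lemma}

\begin{proof}
Fix $\psi\in\HH$ and $u\in\R$. By \eqref{eq:lip}, the function $\eps\mapsto\Delta(\eps\psi)(u)$ is Lipschitz, hence differentiable almost everywhere. By Fubini's theorem and the Cameron--Martin theorem, it is almost surely differentiable at $0$. Take countable dense sets of $\psi$ and $u$ and use \eqref{eq:lip} again. We conclude that almost surely, for all $\psi\in\HH$, the quotient $\Delta(\eps\psi)/\eps$ has a weak limit as $\eps\to0$, and this limit is the same from both sides.

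Put $\varphi(t)=c(t)\prod_{s\in\supp\mu_X}\tau(t-s)^2$. The product converges by Lemma \ref{lem:count}. In the variable $\theta=e^t$ it is a Blaschke product, so $\varphi\in\HH$ by the Paley--Wiener theorem. Moreover $0\le\varphi\le c$ on $\R$, and the real zeros of $\varphi$ are the atoms of $\mu_X$, each of order exactly two.

Suppose that $r_X(t_0)=0$ and $t_0$ is not an atom. Let $\psi=c(\cdot-t_0)$. For $\eps>0$, adding a mass $\eps$ at $t_0$ to $\mu_X$ gives the solution for $X+\eps\psi$. So the weak limit is $\psi$. By \eqref{eq:lip}, $\int\varphi\,d\mu_{X+\eps\psi}=\eps\varphi(t_0)+o(\eps)$. This is negative for small $\eps<0$, which is impossible.

Suppose next that $t_0$ is an atom and $r_X''(t_0)=0$. Since $r_X\le0$, we have $r_X''(t)=O((t-t_0)^2)$. For $\eps<0$, the measure $\mu_X$ is also the solution for $X+\eps\varphi$. So $\Delta(\eps\varphi)/\eps\to0$ weakly. As $\eps\downarrow0$, it follows that $r''_{X+\eps\varphi}=r_X''+\eps\varphi''+o(\eps)$ uniformly near $t_0$. This is positive for $|t-t_0|\le\eta\sqrt\eps$, with a fixed $\eta>0$. Atoms are local maxima of the residual, so $\mu_{X+\eps\varphi}$ has none in this interval. By Lemma \ref{lem:unique}(2), it still gives mass at least $\frac12\mu_X(\{t_0\})$ to any fixed neighbourhood of $t_0$ once $\eps$ is small. Hence $\int\varphi\,d\mu_{X+\eps\varphi}\ge\eta'\eps$ for some $\eta'>0$. By \eqref{eq:lip} this integral is $o(\eps)$, a contradiction.
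\end{proof}

Let $\Xi_\delta$ be the counting measure of $\{t\in\supp\mu^\delta:t+\delta\notin\supp\mu^\delta\}$.

\begin{lemma}\label{lem:atoms}
Almost surely, $\Xi_\delta\to\Xi$ vaguely as $\delta\to0$. Moreover, for every sequence as in Lemma \ref{lem:unique}(2) with $r_k\le0$ on $\R$, the counting measure of $\supp\mu_k$ converges vaguely to $\Xi$.
\end{lemma}

\begin{proof}
On a compact set where $r_X<0$ there are eventually no atoms. In a small neighbourhood of a zero of $r_X$, Lemma \ref{lem:nondeg} shows that eventually there is an atom and that the residual is strictly concave. If $r_k\le0$ on $\R$, that atom is unique. On the grid there are at most two atoms. If there are two, they are adjacent, because the residual is positive between them.
\end{proof}

\subsection{Correlation functions}

\begin{proposition}\label{prop:corr}
The correlation functions of $\Xi$ are $\pf(\mathbb K(t_i,t_j))_{i,j=1}^k$. In particular, $E\,\Xi([0,1])=\kappa$.
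\end{proposition}

\begin{proof}
The grid has an odd number of points, so Theorem \ref{thm:finite} applies. We have $M_{ij}=g(t_j-t_i)$, where $g(t)=\frac2\pi\arctan\sinh\frac t2$ and $g'=2p$. Put
\[
p_\delta(t)=\frac1{2\delta}\int_{t-\delta}^{t+\delta}p,\qquad w_\delta(t)=g(t)-\delta\sum_{l\in\Z}g(l\delta)p_\delta(t-l\delta).
\]
Then $p_\delta\to p$ and $w_\delta\to g-g*p=w$, locally uniformly with all derivatives. For grid points $t_i,t_j$ in a compact set,
\[
(QM)_{ij}=\delta p_\delta(t_j-t_i),\qquad(M-MQM)_{ij}=w_\delta(t_j-t_i)+O(e^{-1/(3\delta)}).
\]
The error comes from the tails of the sum and from the rows $1$, $m-1$, $m$ of $QM$, which are exponentially small at column $j$.

Now let $t_1,\dots,t_k$ denote grid points in fixed disjoint compact intervals. Form the matrix $\mathbb L$ on the $2k$ sites $t_j,t_j+\delta$, and subtract $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ from the diagonal block of each site $t_j+\delta$. By inclusion--exclusion, the probability that $\Xi_\delta$ contains all the $t_j$ is $(-1)^k$ times the Pfaffian of this matrix.

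Label the rows of $t_j$ by $u_j,v_j$ and those of $t_j+\delta$ by $u_j',v_j'$, and denote entries by $\langle\cdot,\cdot\rangle$. Replace $v_j'$ by $d_j=v_j'-v_j$, and then $u_j$ by $y_j=(u_j+d_j/4)/\delta$, in both rows and columns. This divides the Pfaffian by $\delta^k$. With $t=t_l-t_j$, we have $\langle u_j,u_l\rangle=\langle u_j',u_l'\rangle=0$, $\langle u_j',v_l\rangle=O(\delta)$, and
\begin{align*}
\langle u_j,u_l'\rangle&=-\tfrac14\mathbf 1_{j=l},&\langle u_j',d_l\rangle&=-\mathbf 1_{j=l}+O(\delta^2),\\
\langle u_j,v_l\rangle&=\delta p(t)+o(\delta),&\langle u_j,d_l\rangle&=\delta^2p'(t)+o(\delta^2),\\
\langle d_j,v_l\rangle&=-\delta w'(t)+o(\delta),&\langle d_j,d_l\rangle&=-\delta^2w''(t)+o(\delta^2).
\end{align*}
So all entries between $\{y_j,v_j\}$ and $\{u_l',d_l\}$ are $O(\delta)$. The Pfaffian of the block $\{u_j',d_j\}$ tends to $(-1)^k$. In the other block, $\langle v_j,v_l\rangle\to w(t)$ and
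\[
\langle y_j,v_l\rangle\to p-\tfrac14w'=\tfrac12(p+q),\qquad
\langle y_j,y_l\rangle\to\tfrac12p'-\tfrac1{16}w''=\tfrac18(3p'+q').
\]
The probability is therefore $\delta^k(\pf(\mathbb K(t_j,t_l))+o(1))$, uniformly. Sum over the grid points of the $k$ intervals. The expectations converge by Lemma \ref{lem:atoms}, because $\Xi_\delta([t,t+1])\le CU(t)$ and $U(t)$ has all moments.
\end{proof}

\section{Estimates for the NPMLE}

After rescaling the data we may assume $f_0(0)=1$. This does not affect the theorems, since $\Xi$ is stationary. Put $\ell=\log n$ and $L=\max_ix_i$. Let $P_n$ be the empirical measure and $F_0$ the true distribution function. Let $\alpha_n=\sqrt n(P_n-f_0\,dx)$, and write $\alpha_n(x)=\alpha_n([0,x])$ and $\alpha_n(\varphi)=\int\varphi\,d\alpha_n$. In this section $C$ depends only on $a,b$, and all assertions hold w.h.p. Note that $a\le f_0/(1-F_0)\le b$, and that $-f_0'/f_0$ also lies in $[a,b]$.

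The optimality conditions \cite{Jew,Lin} are
\begin{equation}\label{eq:D}
D(\theta):=\theta\int\frac{e^{-\theta x}}{\hat f(x)}\,P_n(dx)\le1\quad(\theta>0),\qquad D=1\text{ on }\supp\hat\nu.
\end{equation}
Each summand of $D$ is unimodal, so the atoms lie in $[1/L,1/\min_ix_i]$. Taking $\theta=1/L$ gives
\begin{equation}\label{eq:total}
\int dP_n/\hat f\le eL.
\end{equation}
We shall use the elementary bounds
\begin{equation}\label{eq:emp}
\min_ix_i\ge\frac1{n\ell^{1/8}},\qquad\frac1\ell\le n(1-F_0(L))\le\ell,\qquad|\alpha_n|\le\ell\sqrt{F_0(1-F_0)}.
\end{equation}
The last follows from Doob's inequality on $O(\ell)$ dyadic blocks. In particular $L\le C\ell$. Finally, put
\[
G_n(x)=\sqrt n\Big(\int_{[0,x]}\frac{dP_n}{\hat f}-x\Big),\qquad
R_n(\theta)=\int e^{-\theta x}dG_n=\frac{\sqrt n(D(\theta)-1)}\theta,
\]
and $\Psi_n(\theta)=R_n(\theta)/\theta=\int e^{-\theta x}G_n(x)\,dx$. The atoms of $\hat\nu$ are zeros of these two transforms.

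\subsection{The fitted density}

The first lemma is a standard bracketing argument \cite{WS}.

\begin{lemma}\label{lem:hell}
$d_H^2:=\int(\sqrt{\hat f}-\sqrt{f_0})^2\le\ell^4/n$.
\end{lemma}

\begin{proof}
Let $\gamma_{\beta,k}(x)=\beta^{k+1}x^ke^{-\beta x}/k!$. For $\beta/2<\theta\le\beta$,
\[
\theta e^{-\theta x}=\sum_{k\ge0}\frac\theta\beta\Big(1-\frac\theta\beta\Big)^k\gamma_{\beta,k}(x).
\]
So every $f=f_\nu$ with $\supp\nu\subset[1/n,n^2]$ equals $\sum p_{\beta,k}\gamma_{\beta,k}$, where $\beta$ takes $O(\ell)$ dyadic values and $0\le p_{\beta,k}\le2^{-k}$. Round $p_{\beta,k}$ up to a multiple of $n^{-3}$ for $k\le5\ell$, and replace it by $2^{-k}$ otherwise. This gives $u\ge f$ with $\int(u-f)\le n^{-2}$, and there are at most $e^{C\ell^3}$ such $u$. If $\int(\sqrt f-\sqrt{f_0})^2>\ell^4/n$, Markov's inequality gives
\[
P\Big(\prod_iu(x_i)\ge\prod_if_0(x_i)\Big)\le\Big(\int\sqrt{uf_0}\Big)^n\le\Big(1-\frac{\ell^4}{2n}+\frac1n\Big)^n.
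\]
A union bound finishes the proof.
\end{proof}

Write $\hat f=f_-+f_+$, where $f_-$ comes from the atoms $\theta\le\ell^2$ and $f_+$ from the others.

\begin{lemma}\label{lem:fit}
For $\theta\ge b$,
\begin{equation}\label{eq:tail}
\hat\nu([\theta,\infty))\le\ell^Ce^{C\ell/\theta}(n\theta)^{-1/2}.
\end{equation}
Moreover, $f_+(x)\le\ell^C\min(1,(nx)^{-1/2})$, $\hat f\le\ell^C$, and
\[
\|\hat f-f_0\|_{L^2(0,\infty)}+\sup_{[0,1]}|f_--f_0|\le\ell^Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\theta\le n\ell$. Let $k=\lceil2\ell\rceil$ and $s=\max(b,\theta/\ell)$. Let $\varphi(x)=e^{-sx}L_k(sx)$, where $L_k$ is the Laguerre polynomial. Then $|\varphi|\le e^{-sx/2}$ and
\[
\int\varphi f_\nu=\int\Big(\frac{\theta'}{\theta'+s}\Big)^{k+1}\nu(d\theta').
\]
This is at most $2^{-k}\le1/n$ for $\nu_0$, and at least $e^{-(k+1)s/\theta}\hat\nu([\theta,\infty))$ for $\hat\nu$. By the Cauchy--Schwarz inequality, $|\int\varphi(\hat f-f_0)|\le2d_Hs^{-1/2}+d_H^2$. This proves \eqref{eq:tail}.

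Summing \eqref{eq:tail} over dyadic ranges of $[\ell^2,n\ell]$ gives the bound for $f_+$. Since $f_-\le\ell^2$, we get $\hat f\le\ell^C$, and then $\|\hat f-f_0\|_2\le\ell^Cd_H$. It follows that $\|f_--f_0\|_{L^2[0,1]}\le\ell^Cn^{-1/2}$. The function $f_--f_0$ involves only rates at most $\ell^2$, so on $[0,1]$ it is within $1/n$ of its Taylor polynomial of degree $\lceil\ell^3\rceil$. A polynomial of degree $d$ has supremum on $[0,1]$ at most $d+1$ times its $L^2[0,1]$ norm. This gives the last bound.
\end{proof}

\subsection{The residual}

We use the identity
\begin{equation}\label{eq:G}
dG_n=\big(d\alpha_n-\sqrt n(\hat f-f_0)\,dx\big)/\hat f.
\end{equation}
We also use that $|\int_Jv\,d\alpha_n|\le4\sup_J|v|\sup_J|\alpha_n|$ when $v$ is monotone on an interval $J$.

\begin{lemma}\label{lem:G}
Let $V(x)=\int_0^xdy/f_0(y)$, so that $V(x)\le xe^{bx}$. Then $|G_n(x)|\le\ell^CV(x)^{1/2}$ for all $x\ge0$.
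\end{lemma}

\begin{proof}
Let $x\le L$. Since $\hat f$ is decreasing, \eqref{eq:total} gives $\hat f(x)\ge P_n([x,\infty))/(eL)$. By \eqref{eq:emp} and $P_n([x,\infty))\ge1/n$, we have $P_n([x,\infty))\ge(1-F_0(x))/(4\ell^2)$. Hence $\hat f\ge\ell^{-C}f_0$ on $[0,L]$.

For the first term of \eqref{eq:G}, the interval $[0,x]$ with $x\le1$ contributes at most $\ell^C\sqrt x$. A subinterval of $[j,j+1]$ contributes at most $\ell^Cf_0(j)^{-1/2}$, and there are $O(\ell)$ of these. The second term contributes at most
\[
\sqrt n\,d_H\Big(\int_0^x(\sqrt{\hat f}+\sqrt{f_0})^2/\hat f^2\Big)^{1/2}\le\ell^CV(x)^{1/2}.
\]
For $x>L$ we have $G_n(x)=G_n(L)-\sqrt n(x-L)$. It remains to note that $n\le b\ell/f_0(L)$ and $V(x)\ge(x-L)^2/(Cf_0(L))$.
\end{proof}

Let $\mu_n$ put mass $\sqrt{n\theta/2}\,\hat\nu(\{\theta\})$ at $\log\theta$ for each atom $\theta>\ell^2$. Then $H_{\mu_n}(x)=\sqrt n\int_0^xf_+$.

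\begin{lemma}\label{lem:coupling}
The sample can be coupled with a Brownian motion $W$ so that $G_n=W-H_{\mu_n}+\mathcal E$, where
\[
|\mathcal E(x)|\le\ell^C(n^{-1/2}+x)\quad(x\le1),\qquad|\mathcal E(x)|\le nx\quad(x>1).
\]
\end{lemma}

\begin{proof}
The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} gives a coupling in which
\[
\sup_x|\alpha_n(x)-W(F_0(x))+F_0(x)W(1)|\le C\ell n^{-1/2}.
\]
We have $|F_0(x)-x|\le bx^2$, and $|W(u)-W(v)|\le\ell(|u-v|^{1/2}+1/n)$ on $[0,1]$. Thus $\alpha_n(x)=W(x)+O(\ell^C(n^{-1/2}+x))$ on $[0,1]$. By \eqref{eq:G},
\[
G_n(x)=\alpha_n(x)-H_{\mu_n}(x)-\sqrt n\int_0^x(f_--f_0)+\int_0^x\Big(\frac1{\hat f}-1\Big)\big(d\alpha_n-\sqrt n(\hat f-f_0)dy\big).
\]
By Lemma \ref{lem:fit}, the third term is $O(\ell^Cx)$. The same lemma shows that on $[0,1]$
\[
|1/\hat f(y)-1|\le\ell^C\big(\min(1,(ny)^{-1/2})+y\big),\qquad\sqrt n|\hat f(y)-f_0(y)|\le\ell^Cy^{-1/2}.
\]
Split the last integral into $[0,1/n]$ and $O(\ell)$ dyadic blocks. Each piece contributes at most $\ell^C(n^{-1/2}+x^{3/2})$. For $x>1$ use \eqref{eq:total}, $H_{\mu_n}\le\sqrt n$ and $|W(x)|\le\ell x$.
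\end{proof}

\section{Proofs of Theorems \ref{thm:number} and \ref{thm:local}}

\subsection{Intermediate rates}

Let $\mathcal B_A=[A\log\ell,\ell-A\log\ell]$, where $A=A(a,b)$ is a sufficiently large integer.

\begin{proposition}\label{prop:bulk}
Let $t_n\in\mathcal B_{2A}$. The point process $\{\log\theta-t_n:\theta\in\supp\hat\nu\}$ converges in law to $\Xi$. If $J_n\subset\mathcal B_{2A}$ are deterministic intervals with integer endpoints, then $(N_n(e^{J_n})-\kappa|J_n|)/\ell\to0$ in probability.
\end{proposition}

\begin{proof}
Let $\Omega_n$ be the event on which the estimates of Section 6 hold and $m(j)\le\ell$ for all integers $0\le j\le\ell$. By \eqref{eq:mtail}, $P(\Omega_n)\to1$. On $\Omega_n$, Lemma \ref{lem:coupling} gives
\begin{equation}\label{eq:E}
|\mathcal E_{[t]}(y)|\le\ell^{-10}(1+y)+e^{y/8-\ell^2}\qquad(t\in\mathcal B_A,\ y\ge0).
\end{equation}
Put $r_n(t)=\int e_t\,dG_n$. By \eqref{eq:D}, $r_n\le0$ on $\R$ and $r_n=0$ on $\supp\mu_n$. By \eqref{eq:E},
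\[
r_n=X-c*\mu_n+O(\ell^{-9})\qquad(\Re t\in\mathcal B_A,\ |\Im t|\le1).
\]
Let $\mu_n'$ be the restriction of $\mu_n$ to $\mathcal B_A$. As in \eqref{eq:mass}, we obtain $\mu_n'([t,t+1])\le CY(t)$ for all $t$. By \eqref{eq:tail}, $\mu_n$ gives mass at most $\ell^C$ to every unit interval. So $c*(\mu_n-\mu_n')=O(\ell^{C-A/2})=o(1)$ in the strip, within any bounded distance of $\mathcal B_{2A}$.

The law of $W_{[t_n]}$ does not depend on $n$. We may therefore realize all the couplings on one space with the same $W_{[t_n]}$. Every subsequence has a further subsequence along which $\Omega_n$ eventually occurs, almost surely. Along it, the translates of $\mu_n'$ and $r_n$ by $t_n$ satisfy the hypotheses of Lemma \ref{lem:unique}(2). By Lemma \ref{lem:atoms}, the translated atoms converge to the points of $\Xi$ built from $W_{[t_n]}$. This proves the first assertion. It also shows that, with $\Xi$ built from $W$,
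\[
\Delta_{n,j}:=\big|N_n([e^j,e^{j+1}))-\Xi([j,j+1))\big|\mathbf 1_{\Omega_n}\to0
\]
in probability, along every sequence of integers $j=j_n\in\mathcal B_{2A}$.

For $m\le\ell$, \eqref{eq:E} and $\|y^me^{-y}\|_2\ge m!/\sqrt{4m+2}$ give $|Z_m(\mathcal E_{[j]})|\le C\ell^{-8}$. Also $(c*\mu_n)(j)\le CY^*(j)$. Lemma \ref{lem:count} now yields $\Delta_{n,j}\le CU(j)$. By uniform integrability, $\max_jE\Delta_{n,j}\to0$. Summing over $j$, the second assertion follows from the ergodic theorem for $\Xi$ and Proposition \ref{prop:corr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $t_n=\gamma\ell$ in Proposition \ref{prop:bulk} and use Proposition \ref{prop:corr}.
\end{proof}

Outside this range we apply Lemma \ref{lem:zeros}, which requires a lower bound for the residual at sufficiently many scales. We obtain it from the following consequence of the multivariate Lindeberg theorem.
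\begin{itemize}
\item[$(*)$] Suppose that for every $k$ a family $\mathcal F_n$ contains $k$ deterministic functions, bounded by $o(\sqrt n)$, whose covariance matrix under $f_0$ tends to the identity. Then w.h.p.\ $\alpha_n(\psi)\le-1$ for some $\psi\in\mathcal F_n$.
\end{itemize}

\subsection{Large rates}

\begin{proposition}\label{prop:top}
For every fixed integer $A'$, w.h.p.\ $N_n([n\ell^{-A'},\infty))\le\ell^{1/2}$.
\end{proposition}

\begin{proof}
Let $1\le j\le8A'$. The functions $\psi_s(x)=2\sqrt s(1-sx)e^{-sx}$ have integral $0$ and $L^2$ norm $1$. They are asymptotically orthogonal when the ratio of the scales tends to infinity. By $(*)$, w.h.p.\ there is $s\in[n\ell^{-(j+1)/8},n\ell^{-j/8}]$ with $\alpha_n(\psi_s)\le-1$. Since $\int\psi_sf_0=O(s^{-3/2})$, the function $D_0(\theta)=\theta\int e^{-\theta x}dP_n$ satisfies
\[
sD_0'(s)=\tfrac12\sqrt s\int\psi_s\,dP_n\le-\tfrac14\sqrt{s/n}.
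\]
Also $D_0\le\hat f(0)D\le\ell^C$. The weight $1/\hat f$ is increasing, so multiplying the measure $e^{-sx}P_n(dx)$ by it increases the normalized mean of $x$. This says that $sD'(s)/D(s)\le sD_0'(s)/D_0(s)$, and the right side is at most $-\ell^{-C}$. Thus either $D(s)\le1/2$ or $|sD'(s)|\ge\ell^{-C}/2$. In both cases $|D-1|\ge\ell^{-C}/4$ somewhere in the disc $|\theta-s|\le s/2$.

By \eqref{eq:D}, $|(D(\theta)-1)/\theta|\le2/\Re\theta$. Apply Lemma \ref{lem:zeros} to this function with $\sigma=n\ell^{-A'-1}$. We get $\sum\min(\theta_i/s,s/\theta_i)\le C\log\ell$, summed over the atoms $\theta_i\ge n\ell^{-A'}$. By \eqref{eq:emp}, each such atom is within a factor $\ell^{3/8}$ of one of the $8A'$ chosen scales.
\end{proof}

\subsection{Small rates}

Here the true mixing distribution must be removed. Let $B(\theta)$ be a product of $d$ Blaschke factors $(\theta-\zeta)/(\theta+\zeta)$ with $\zeta\in[a,b]$, such that $B\ge0$ on $(0,\infty)$ and $B\le1/n$ on $\supp\nu_0$. We can always take $B=((\theta-b)/(\theta+b))^d$ with an even $d\le C\ell$. If $\nu_0$ has finite support, we instead take two factors for each of its atoms, so that $d$ is bounded.

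\begin{lemma}\label{lem:good}
Fix an integer $j\ge2$. W.h.p.\ there are $s\in[\ell^{j/8},\ell^{(j+1)/8}]$ and $\theta_*$ with $\Re\theta_*\ge s/2$ and $|\theta_*|\le3s$ such that
\[
|\Psi_n(\theta_*)|\ge\exp\big(-C(d/s+\log\ell)\big),\qquad C=C(a,b,j).
\]
\end{lemma}

\begin{proof}
For $s$ in this range, put $u=\theta/(\theta+s)$ and $m=\lceil C_1(d/s+\log\ell)\rceil$, where $C_1$ is a large constant. Then $m=O(\ell^{3/4})$. Let $\varphi$ be the function with Laplace transform
\[
\Phi(\theta)=\sqrt s\,\frac{u^mB(\theta)}{\theta+s}.
\]
Since $\Phi\ge0$ on $(0,\infty)$,
\begin{equation}\label{eq:positive}
\int\varphi(\hat f-f_0)=\int\theta\,\Phi(\theta)\,(\hat\nu-\nu_0)(d\theta)\ge-\sqrt s/n.
\end{equation}

\emph{Step 1: we move all poles to $-s$.} For $|u|\ge1/4$ we have $|\zeta/\theta|\le5b/s$, and hence $|B|\le\Gamma:=e^{20bd/s}$. So $B=\sum_{k\ge0}\beta_ku^{-k}$ there, with $|\beta_k|\le4^{-k}\Gamma$. Let $\mathsf p(u)=\sum_{k\le m}\beta_ku^{m-k}$. On the imaginary $\theta$-axis, $|u|\le1$ and $|B|=1$. There $|u^mB-\mathsf p|\le4^{-m}\Gamma$ if $|u|\ge1/2$. If $|u|\le1/2$, then $|u^mB|+|\mathsf p|\le3\cdot2^{-m}\Gamma$. Let $\varphi_1$ have Laplace transform $\sqrt s\,\mathsf p(u)/(\theta+s)$. By Plancherel's theorem, $\|\varphi-\varphi_1\|_2\le3\cdot2^{-m}\Gamma$, which is below any prescribed power of $1/\ell$ if $C_1$ is large. Substituting $u=1-s/(\theta+s)$, we find
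\begin{equation}\label{eq:phi1}
\varphi_1(x)=\sqrt s\sum_{k\le m}\gamma_k\frac{(sx)^k}{k!}e^{-sx},\qquad\sum_k|\gamma_k|\le C^m=n^{o(1)}.
\end{equation}
By \eqref{eq:positive} and the $L^2$ bound in Lemma \ref{lem:fit},
\begin{equation}\label{eq:onesided}
\sqrt n\int\varphi_1(\hat f-f_0)\ge-1/\ell.
\end{equation}

\emph{Step 2: we choose $s$.} Put $\theta=\ii y$ with $|y|=s\cot\vartheta$, $0<\vartheta<\pi/2$. The measure $|\Phi(\ii y)|^2dy$ becomes $2\cos^{2m}\vartheta\,d\vartheta$. Hence $\|\varphi\|_2^2\asymp m^{-1/2}$. Under the normalized measure, $\log(|y|/(s\sqrt m))$ is tight, and $s^2/y^2$ has mean $1/(2m-1)$. Since $|\Phi'/\Phi|\le(ms+2bd)/y^2+1/s$ on this axis, Plancherel's theorem gives $\int x\varphi^2\,dx\le C\|\varphi\|_2^2/s$.

Take $k$ scales in our range with consecutive ratios $\ell^{1/(8k)}$. The consecutive ratios of $s\sqrt m$ then tend to infinity, so the functions $\varphi/\|\varphi\|_2$ are asymptotically orthonormal in $L^2(dx)$. They are so in $L^2(f_0\,dx)$ as well, because $0\le1-f_0(x)\le bx$. Their means are negligible, because $0\le\int\varphi f_0\le\sqrt s/n$. The same statements hold for $\varphi_1/\|\varphi\|_2$, which is bounded by $n^{o(1)}$. By $(*)$, w.h.p.\ some $s$ satisfies $\alpha_n(\varphi_1)\le-\|\varphi\|_2\le-2\ell^{-1/4}$.

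\emph{Step 3: we pass to the residual.} For this $s$, \eqref{eq:G} and \eqref{eq:onesided} give
\[
\int\theta'\Big(\int\varphi_1(x)e^{-\theta'x}\,dG_n(x)\Big)\hat\nu(d\theta')=\int\varphi_1\hat f\,dG_n\le-\ell^{-1/4}.
\]
By \eqref{eq:phi1} and Cauchy's inequality, the inner integral has modulus at most $C^m\sqrt s\max|R_n|$, the maximum being over the disc $|\theta-s-\theta'|\le s/2$. For $\theta'>s$, Lemma \ref{lem:G} bounds this maximum by $\ell^C\theta'^{-1/2}$. By \eqref{eq:tail}, the atoms $\theta'>s$ therefore contribute at most $n^{-1/2+o(1)}$ in total. So for some $\theta'\le s$ the maximum is at least $\frac12\ell^{-1/4}C^{-m}s^{-3/2}$. Take for $\theta_*$ a point where it is attained.
\end{proof}

\begin{proposition}\label{prop:low}
For every fixed integer $A'$, the following hold w.h.p.
\begin{enumerate}
\item $N_n([\ell^{1/4},\ell^{A'}])=O(\ell^{7/8})$.
\item $N_n((0,2b])\le C\ell$, and $N_n([\omega,\ell^{1/4}])\le C\ell/\omega$ for all $\omega\ge2b$, where $C=C(a,b)$.
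\item If $\nu_0$ has finite support, then $N_n((0,\ell^{1/4}])=O(\ell^{3/4})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:G}, $|\Psi_n|\le\ell^C$ in $\Re\theta>b$. For $2\le j<8A'$ let $s_j$ be the scale given by Lemma \ref{lem:good}. Lemma \ref{lem:zeros} shows that the atoms satisfy
\[
\sum_{\theta_i\ge2b}\min(\theta_i/s_j,s_j/\theta_i)\le C(\ell/s_j+\log\ell).
\]
Every point of $[\ell^{1/4},\ell^{A'}]$ is within a factor $\ell^{1/8}$ of some $s_j\ge\ell^{1/4}$. This proves (1).

Taking $j=2$, we obtain
\[
\sum_{2b\le\theta_i\le\ell^{1/4}}\theta_i\le C\ell,
\]
which gives the second bound in (2). For the first, $D-1$ is entire, $D(0)-1=-1$, and $|D(\theta)|\le eL|\theta|e^{|\theta|L}$ by \eqref{eq:total}. Jensen's formula on $|\theta|\le4b$ gives $N_n((0,2b])\le C\ell$.

For (3), take $a$ to be the smallest atom of $\nu_0$, and let constants depend on $\nu_0$. Put $\eps=\ell^{-1/4}$. Now $f_0(x)\asymp e^{-ax}$. Thus $aL=\ell+O(\log\ell)$ by \eqref{eq:emp}, and $|G_n(x)|\le\ell^Ce^{ax/2}$ by Lemma \ref{lem:G}. In particular $|\Psi_n|\le\ell^C$ in $\Re\theta>a/2+\eps$. Since $d$ is bounded, Lemmas \ref{lem:good} and \ref{lem:zeros} give
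\[
N_n([a/2+2\eps,\ell^{1/4}])\le Cs_2\eps^{-1}\log\ell=O(\ell^{5/8}\log\ell).
\]
To treat smaller rates, we use the identity of entire functions
\[
\sqrt n(D(\theta)-1)=\theta e^{-\theta L}G_n(L)+\theta^2\int_0^Le^{-\theta x}G_n(x)\,dx-\sqrt ne^{-\theta L}.
\]
It shows that $\Theta(z)=\sqrt n(D(a/2-z)-1)e^{-zL}(1+z)^{-2}$ satisfies
\[
|\Theta(z)|\le\ell^C\max(1,e^{-L\Re z})\quad(\Re z\ge-1/2),\qquad|\Theta(a/2)|\ge\ell^{-C}.
\]
Lemma \ref{lem:zeros} with $\sigma=0$ and $s=a/2$ gives $N_n((0,a/2-\eps])\le C\eps^{-1}\log\ell$.

Finally, $\log|\Theta(a/2)|$ is at most the Poisson integral of $\log|\Theta|$ over the imaginary axis. The segment $[-\ii\eps,\ii\eps]$ has harmonic measure at least $\eps/C$. So it contains a point $z_0$ with $\log|\Theta(z_0)|\ge-C\eps^{-1}\log\ell$. By Jensen's formula on $|z-z_0|\le10\eps$, there are at most $C(\eps L+\eps^{-1}\log\ell)=O(\ell^{3/4})$ zeros in $[-2\eps,2\eps]$. The three ranges cover $(0,\ell^{1/4}]$.
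\end{proof}

\subsection{Proof of Theorem \ref{thm:number}}

Take $A'=2A+1$. By Propositions \ref{prop:top} and \ref{prop:low}(1), the ranges $[\ell^{1/4},\ell^{A'}]$ and $[n\ell^{-A'},\infty)$ contain $o(\ell)$ atoms w.h.p. Together with Proposition \ref{prop:bulk}, this shows that
\[
N_n([\omega_n,\infty))/\ell\to\kappa\quad\text{in probability}
\]
whenever $\omega_n\ge\ell^{1/4}$ and $\log\omega_n=o(\ell)$. By Proposition \ref{prop:low}(2), the same holds for smaller $\omega_n\to\infty$. This proves assertion (2). The atoms below $\ell^{1/4}$ number at most $C\ell$ by Proposition \ref{prop:low}(2), which proves assertion (1). For a finite mixture they number $o(\ell)$ by Proposition \ref{prop:low}(3), which proves assertion (3). \qed

\begin{thebibliography}{99}

\bibitem{AGM} J.-M. Aza\"is, E. Gassiat and C. Mercadier, The likelihood ratio test for general mixture models with or without structural parameter, ESAIM Probab. Stat. 13 (2009), 301--327.

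\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, Schr\"odinger Operators, Springer, 1987.

\bibitem{FTZ} W. FitzGerald, R. Tribe and O. Zaboronski, Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems, Ann. Probab. 50 (2022), 2409--2474.

\bibitem{GL} P. Groeneboom and H. P. Lopuha\"a, Isotonic estimators of monotone densities and distribution functions: basic facts, Statist. Neerlandica 47 (1993), 175--183.

\bibitem{HSW} Y. Han, Y. Shen and Y. Wu, Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions, arXiv:2610.40566.

\bibitem{Jew} N. P. Jewell, Mixtures of exponential distributions, Ann. Statist. 10 (1982), 479--484.

\bibitem{Jia} H. Jiang, Polylogarithmic sparsity of randomly reweighted NPMLEs for Gaussian mixtures, arXiv:2610.01088.

\bibitem{KK} N. Kashyap and M. Krishnapur, How many modes can a mixture of Gaussians with uniformly bounded means have?, preprint, 2020.

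\bibitem{KW} J. Kiefer and J. Wolfowitz, Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters, Ann. Math. Statist. 27 (1956), 887--906.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.

\bibitem{Kud} A. Kud\^o, A multivariate analogue of the one-sided test, Biometrika 50 (1963), 403--418.

\bibitem{Lin} B. G. Lindsay, The geometry of mixture likelihoods: a general theory, Ann. Statist. 11 (1983), 86--94.

\bibitem{MS} S. Matsumoto and T. Shirai, Correlation functions for zeros of a Gaussian power series and Pfaffians, Electron. J. Probab. 18 (2013), no. 49.

\bibitem{PS} Y. Polyanskiy and M. Sellke, Nonparametric MLE for Gaussian location mixtures: certified computation and generic behavior, arXiv:2503.20193.

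\bibitem{PW} Y. Polyanskiy and Y. Wu, Self-regularizing property of nonparametric maximum likelihood estimator in mixture models, arXiv:2008.08244.

\bibitem{PoS} M. Poplavskyi and G. Schehr, Exact persistence exponent for the $2d$-diffusion equation and related Kac polynomials, Phys. Rev. Lett. 121 (2018), 150601.

\bibitem{Rai} E. M. Rains, Correlation functions for symmetrized increasing subsequences, arXiv:math/0006097.

\bibitem{Ste} J. R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, Adv. Math. 83 (1990), 96--131.

\bibitem{WS} W. H. Wong and X. Shen, Probability inequalities for likelihood ratios and convergence rates of sieve MLEs, Ann. Statist. 23 (1995), 339--362.

\end{thebibliography}

\end{document}
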